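\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cs}{\mathbin{\#}}

\title[The Nash conjecture for four-manifolds]{Flops and the stable nonprojective Nash conjecture for orientable four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
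Koll\'ar proved that every closed connected three-manifold is the real locus of a rational Moishezon threefold. We prove a stable form of this statement in dimension four. Every closed connected orientable smooth four-manifold becomes the real locus of a rational Moishezon fourfold after connected sum with one twisted $S^1\times S^3$ and with copies of $\CP^2$ and $\RP^4$. We first classify spin$^c$ four-manifolds stably up to flops along tori. We then realize a whole sequence of flops algebraically, by fixing a singular surface that records the sequence and building the fourfold around it.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper is about the smooth four-manifolds that can be found in the real locus of a rational fourfold which need not be projective. The question has a topological side and an algebraic side. We start on the topological side, with a surgery along tori, and we finish by carrying out this surgery by birational maps.

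Nash \cite{Na} conjectured that every closed connected smooth $n$-manifold is the real locus of a smooth real algebraic variety birational to $\PP^n$. For projective varieties this is false. The counterexamples are due to Comessatti \cite{Co} for $n=2$, to Koll\'ar \cite{K1} for $n=3$, and to Viterbo and Eliashberg in higher dimensions, where negatively curved manifolds are excluded (see \cite{Kh}). There is no purely topological obstruction: any two closed connected $n$-manifolds are related by smooth blow-ups and blow-downs, by \cite{AK,BM} for $n=3$ and by Mikhalkin \cite{Mi} in general.

Koll\'ar \cite{K2} then found that the conjecture holds for $n=3$ once projectivity is dropped. The objects to use are the following. A \emph{rational Moishezon $n$-fold} is a smooth proper algebraic space over $\R$ that is birational over $\R$ to $\PP^n$. By weak factorization \cite{AKMW}, these are the spaces obtained from $\PP^n$ by smooth real blow-ups and blow-downs. The \emph{nonprojective Nash conjecture} asserts that every closed connected $n$-manifold is the real locus of such a space. The survey \cite{Ma} records it for $n=3$, and we know of no general existence theorem for $n>3$. Here we treat $n=4$ stably, that is, allowing connected sums with a fixed short list of manifolds.

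Our plan has the same two parts as the proof in dimension three:
\begin{itemize}
\item[a)] a classification of manifolds up to topological flops, which for three-manifolds comes from Benedetti and Marin \cite{BM};
\item[b)] an algebraic realization of these flops. As in \cite{K2}, a preliminary blow-up lowers the normal bundle of the curves to be flopped to $\cO(-1)^{\oplus2}$.
\end{itemize}
In dimension four a flop is performed along a torus, and successive tori meet each other. The second torus would therefore have to be made algebraic inside a space that is no longer known to be projective. We avoid this by pulling all the tori back to the first manifold, where they form the real locus of a singular projective surface. We map this surface generically to a homogeneous fourfold, and only afterwards choose the centre of the blow-up.

\subsection{Main Theorems}

Let $\Theta$ be the non-orientable $S^3$-bundle over $S^1$.

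\begin{thm}\label{T1}
Let $M$ be a closed connected orientable smooth four-manifold. There are integers $a,c\ge0$ and a rational Moishezon fourfold $X$ such that $X(\R)$ is diffeomorphic to
\[
M\cs\Theta\cs a\,\CP^2\cs c\,\RP^4 .
\]
\end{thm}

Every finitely presented group is the fundamental group of such an $M$. Thus we have:

\begin{cor}
Every finitely presented group is a free factor of $\pi_1(X(\R))$ for some rational Moishezon fourfold $X$. Every closed orientable hyperbolic four-manifold is a connected summand of such a real locus.
\end{cor}

Theorem \ref{T1} follows from the next two results. Flops of spin$^c$ manifolds are introduced in Definition \ref{Dflop}. Put $Q=S^2\times S^2$, with $c_1=0$. We call a spin$^c$ manifold \emph{primitive} if $c_1$ takes the value $1$ on some map from $S^2$.

\begin{thm}\label{T2}
Let $K$ and $K'$ be closed connected primitive spin$^c$ four-manifolds with the same signature, the same $c_1^2$ and the same $\dim H_1(\,\cdot\,;\Z/2)$. Then for some $k,k'$ a sequence of flops turns $K\cs kQ$ into $K'\cs k'Q$.
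\end{thm}

Let $K_{n,k}=\CP^2\cs n(S^1\times S^3)\cs kQ$. We give it the spin$^c$ structure whose determinant is $\cO(1)$ on $\CP^2$ and is trivial on the other summands.

\begin{thm}\label{T3}
If $K$ is obtained from $K_{n,k}$ by a sequence of flops, then for some $c\geq0$ the manifold $K\cs\Theta\cs c\,\RP^4$ is the real locus of a rational Moishezon fourfold.
\end{thm}

We do not prove the nonprojective Nash conjecture itself, in which no summands are allowed. We also give no bound on $a$ and $c$, and we do not treat non-orientable $M$.

\subsection{Outline of the paper}

In \S\ref{S2} we work out the two local examples on which everything is modelled. In \S\ref{S3} we fix notation and describe the homogeneous fourfold $P$ and a blow-up of its real locus. Theorem \ref{T2} is proved in \S\ref{S4}. In \S\ref{S5} we attach a surface $W$ to a sequence of flops, and we show that the flops are algebraic in any fourfold that contains $W$ with the correct normal bundles. In \S\ref{S6} we map $W$ to $P$ and choose the centre to be blown up. Theorems \ref{T3} and \ref{T1} are proved in \S\ref{S7}.

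\section{Examples of one flop and of two flops}\label{S2}

The examples of this section illustrate three points.
\begin{enumerate}
\item A flop changes the meridian of a torus by twice a curve on the torus, up to sign.
\item A surface that crosses the new torus becomes, before the flop, a blown-up surface that shares a fibre with the old torus.
\item The change in the normal bundle of this surface depends only on first-order data along the shared fibre.
\end{enumerate}

\subsection{The flop of a torus}\label{ss2.1}

Regard a point $t\in\PP^1$ as a line in $\mathbb A^2$, and let
\[
\cN=\{(t;y,y';b):\ t\in\PP^1,\ y,y'\in t,\ b\in\PP^1\}.
\]
This is the total space of $\cO(-1,0)^{\oplus2}$ over $E=\PP^1\times\PP^1$. We call the curves $b=\mathrm{const}$ the \emph{fibres} of $E$. A point of $\cN\setminus E$ is a rank one matrix $(y|y')$ together with $b$. If we record the row space of this matrix instead of its column space $t$, we get a second space $\cN^+\cong\cN$, with zero section $E^+$. It has a chart with coordinates $(y,s,b)$, where $y'=sy$ and $E^+=\{y=0\}$. The blow-ups of $\cN$ along $E$ and of $\cN^+$ along $E^+$ coincide.

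We have $\cN(\R)\cong T^2\times\R^2$. Real rank one matrices of norm one are products $u\otimes v$ with $(u,v)\in(S^1\times S^1)/\pm$. Turning $v$ once gives the meridian $\mu$ of $E(\R)$, and turning $u$ once gives the meridian $\mu^+$ of $E^+(\R)$. Turning both by half gives a loop $\lambda$ parallel to a fibre. Hence
\begin{equation}\label{meridian}
\mu^+=2\lambda-\mu .
\end{equation}
The two tubes, glued along their boundaries, form $(S^3/\pm)\times S^1=\RP^3\times S^1$. Flops of this kind were considered, for the purposes of bordism, by Totaro \cite{To}.

\subsection{A surface crossing the new torus}\label{ss2.2}

The plane $A=\{s=b=0\}\subset\cN^+$ crosses $E^+$ at one point. Its strict transform in $\cN$ is $\tilde A=\{y'=0,\ b=0\}$. This is the blow-up of $A$ at the origin, and its exceptional curve $e$ is the fibre $b=0$ of $E$.

The chart $(y,s,b)$ is the total space of $\cO\oplus\cO$ over $A$, with fibre coordinates $s,b$. The part $b\ne\infty$ of $\cN$ is the total space of $\cO(e)\oplus\cO$ over $\tilde A$, with fibre coordinates $y',b$. The birational map between them is the natural inclusion
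\begin{equation}\label{modif}
\cO\oplus\cO\longrightarrow\cO(e)\oplus\cO .
\end{equation}
In the coordinates $(t,u,v,b)$ given by $y=u(1,t)$ and $y'=v(1,t)$, we have
\begin{equation}\label{coords}
E=\{u=v=0\},\qquad \tilde A=\{v=b=0\}.
\end{equation}

\section{Notation, the variety $P$}\label{S3}

\subsection{Basic notation}

\begin{notation}
Schemes and algebraic spaces are of finite type over $\R$.
\begin{itemize}
\item The determinant line bundle of a spin$^c$ manifold is denoted by $\ell$.
\item A \emph{general} element of a finite dimensional real affine space is one outside a nowhere dense semialgebraic set.
\item A condition of real codimension $d$, imposed at the points of a semialgebraic set of dimension less than $d$, holds nowhere for a general element. We use this count, and Sard's theorem, without further comment.
\end{itemize}
\end{notation}

We need the following contraction theorem. The contraction is due to Artin \cite[Corollary 6.11]{Ar}; for its smoothness see \cite{FN}, and compare \cite[\S3]{K2}.

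\begin{thm}\label{Artin}
Let $D$ be a smooth divisor in a smooth separated algebraic space $\tilde X$. Suppose that $D$ is a $\PP^1$-bundle over a smooth variety $S$ and that $\cO(D)$ has degree $-1$ on the fibres. Then $\tilde X$ is the blow-up of a smooth separated algebraic space along $S$, with exceptional divisor $D\to S$.
\end{thm}

\subsection{The variety $P$ and the manifold $M_0$}

Let $P$ be the Weil restriction of $\PP^2_\C$ to $\R$. Thus $P(\C)=\CP^2\times\CP^2$, with conjugation $(z,w)\mapsto(\bar w,\bar z)$, and $P(\R)=\CP^2$. The variety $P$ contains $\mathbb A^4$ as an open set. A real morphism $W\to P$ is the same as a complex morphism $W_\C\to\PP^2_\C$.

Let $g^0:\CP^2\to\R^2$ be a smooth map with $0$ as a regular value, and let $\Sigma$ be its zero set. The blow-up of $\CP^2$ along $\Sigma$ is
\begin{equation}\label{M0}
M_0=\{(x,\theta)\in\CP^2\times\RP^1:\ g^0(x)\in\theta\}.
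\end{equation}
Write $\pi:M_0\to\CP^2$ for the projection and $H=\pi^{-1}(\Sigma)$. The Jacobian of $\pi$ vanishes simply along $H$. At $(x,\theta)\in H$ the image of $d\pi$ is the hyperplane $(dg^0)^{-1}(\theta)$. The orientation bundle of $M_0$ is the pull-back of the M\"obius bundle on $\RP^1$.

\begin{prop}\label{seed}
Given $n$ and $k$, we can choose $g^0$ so that $M_0\cong K_{n,k}\cs\Theta$, and so that $\pi^*\cO(1)$ restricts to $\ell$ on the punctured $K_{n,k}$.
\end{prop}

\begin{proof}
Let $\Sigma_k=\{x_4=f=0\}$ be an unknotted surface of genus $k$ in the equator $x_4=0$ of $S^4$. We claim that the blow-up of $S^4$ along $\Sigma_k$ is $\Theta\cs kQ$.

For $k=0$ the pencil of great three-spheres through $\Sigma_0$ shows that the blow-up is $\Theta$. For every $k$ the blow-up has fundamental group $\Z$. Indeed, the complement of $\Sigma_k$ has group $\Z$, and the blow-up adjoins a square root of the meridian.

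We pass from $k$ to $k+1$ by a Morse modification of $f$, with local form $f=x_1^2+x_2^2-x_3^2-\epsilon$. Near the critical point the blow-up is $x_1^2+x_2^2-x_3^2-x_4\vartheta=\epsilon$. As $\epsilon$ increases through zero, it changes by surgery on a circle. The fundamental group remains $\Z$, so this circle is null-homotopic. The surgery is therefore a connected sum with an $S^2$-bundle over $S^2$. A hypersurface in $S^4\times\RP^1$ has $w_2=w_1^2$, so the bundle is trivial. This proves the claim.

Now let $\Sigma$ be the union of $\Sigma_k$ and $n$ unknotted spheres, placed in disjoint balls. We may put all of them in one small three-sphere in $\CP^2$, so that $\Sigma$ is cut out by two functions. Since $\Theta\cs\Theta\cong\Theta\cs(S^1\times S^3)$, the proposition follows.
\end{proof}

\section{Flops of spin$^c$ four-manifolds}\label{S4}

\begin{defn}\label{Dflop}
Let $K$ be a closed spin$^c$ four-manifold, and let $\nu:\cN(\R)\to K$ be an open embedding with a trivialization of $\nu^*\ell$. The \emph{flop} of $K$ along $\nu$ is obtained by replacing $\cN(\R)$ with $\cN^+(\R)$.

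The trivialization reduces the structure on $\cN(\R)$ to a spin structure. Every spin structure on a Heegaard solid torus of $\RP^3$ extends to $\RP^3$, so this one extends over $\cN^+(\R)$. We give the flop the resulting spin$^c$ structure, with $\ell$ trivialized on $\cN^+(\R)$.
\end{defn}

The inverse of a flop is a flop. A flop preserves the signature, by Novikov additivity. It preserves $c_1^2$, since $c_1$ comes from a relative class on the exterior of the torus. By \eqref{meridian} it also preserves $V=H_1(K;\Z/2)$. We write $[K]\in H_4(V;\Z)$ for the image of the fundamental class under $K\to BV$. For $u,v\in V$, let $z_{u,v}\in H_4(V;\Z)$ be the class of the map $\RP^3\times S^1\to BV$ that sends the two generators of $\pi_1$ to $u$ and $v$.

\begin{lem}\label{torus}
Let $K$ be connected and primitive, and let $\lambda,\beta\in\pi_1(K)$ commute. Then $K\cs Q$ has a primitive flop $K^+$ with
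\[
\pi_1(K^+)=\pi_1(K)/\langle\!\langle\lambda^2\rangle\!\rangle,\qquad [K^+]=[K]+z_{\lambda,\beta}.
\]
\end{lem}

\begin{proof}
Choose an immersed torus in $K$ whose two generators map to $\lambda$ and $\beta$. By adding copies of a sphere with $c_1=1$, we make $c_1$ vanish on it. Tube it to $S^2\times\mathrm{pt}\subset Q$. The resulting torus $T$ meets $S=\mathrm{pt}\times S^2$ transversally in one point.

We remove the double points of $T$ by tubing into parallel copies of $S$, as in Norman's trick \cite{No}. The self-intersection number of $T$ is even, because $c_1[T]=0$. Introducing a local double point and removing it in the same way changes $[T]$ by $\pm[S]$, with either sign available. So we can make the self-intersection number zero.

Now $T$ is embedded, its normal bundle and $\ell|_T$ are trivial, and it meets $S$ once. Its meridian is therefore null-homotopic in the exterior, and the exterior has group $\pi_1(K)$. Tubing into copies of $S$ also moves a sphere with $c_1=1$ into the exterior.

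Flop along $T$, with fibres in the class $\lambda$. The formula for $\pi_1$ follows from \eqref{meridian}. The two fundamental classes differ by the class of the union of the two tubes, which is $z_{\lambda,\beta}$.
\end{proof}

\begin{lem}\label{generate}
The classes $z_{u,v}$ generate $H_4(V;\Z)$.
\end{lem}

\begin{proof}
The group $H_4(V;\Z)$ has exponent two, so it embeds in $H_4(V;\Z/2)$. The dual of the latter is the space of quartic polynomials $p$ over $\Z/2$. The value of $p$ on $z_{u,v}$ is the directional derivative $(\partial_vp)(u)$. The image of $Sq^1$ vanishes on integral classes. It therefore suffices to show that $p\in\operatorname{im}Sq^1$ whenever all partial derivatives of $p$ vanish as functions on $V$.

The monomials $x^4$ and $x^2y^2$ lie in $\operatorname{im}Sq^1$ and have zero derivatives. Reduce $\partial p/\partial y$ by the rule $x^2=x$. The coefficient of $x$ is the coefficient of $x^3y$ in $p$, and the coefficient of $xzw$ is that of $xyzw$. The coefficient of $xz$ is the sum of those of $x^2yz$ and $xyz^2$. So what is left of $p$ is a sum of polynomials $x^2yz+xy^2z+xyz^2=Sq^1(xyz)$.
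\end{proof}

\begin{lem}\label{bordism}
An element of $\Omega_4^{\mathrm{Spin}^c}(BV)$ is determined by its signature, its $c_1^2$ and its image in $H_4(V;\Z)$.
\end{lem}

\begin{proof}
The groups $\Omega_q^{\mathrm{Spin}^c}$ for $0\le q\le4$ are $\Z,0,\Z,0,\Z^2$, and the last is detected by the signature and $c_1^2$. By the Atiyah--Hirzebruch spectral sequence, the kernel of our three invariants is a quotient of $H_2(V;\Omega_2^{\mathrm{Spin}^c})=\Lambda^2V$. It is generated by the Pontryagin products $[S^2]\cdot[S^1_u]\cdot[S^1_v]$, where $S^1_u$ is a circle representing $u$.

The classes $[S^1_u]$ and $[S^1_v]$ are killed by $2$. The class $[S^2]\cdot[S^1_u]$ comes from an element killed by $2$ in $\Omega_3^{\mathrm{Spin}^c}(B\Z/2)$. This group is $\Z/4$ by \cite{BG}, so the class is divisible by $2$. Hence the triple product vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
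Flops commute with connected sums. So we may add copies of $Q$ whenever we need them.

Let $\gamma_1,\dots,\gamma_m$ generate $\pi_1(K)$. Apply Lemma \ref{torus} with $\beta=1$ and with $\lambda=\gamma_i$ and $\lambda=\gamma_i\gamma_j$. This makes $\pi_1(K)=V$. Do the same for $K'$, and identify the two groups. Further applications of Lemma \ref{torus} leave $\pi_1=V$ unchanged, and by Lemma \ref{generate} they achieve $[K]=[K']$. By Lemma \ref{bordism} there is then a spin$^c$ bordism $U$ from $K$ to $K'$ over $BV$.

We finish by the usual argument for stable classification (compare \cite{Kr}), keeping track of $c_1$. After surgery on circles in $U$ we have $\pi_1(U)=V$. Then $U$ has a handle decomposition with handles of index two and three only. Its middle level is obtained from either end by surgery on null-homotopic circles.

A null-homotopy of such a circle, together with the core of its handle, gives a sphere in $U$. Since the ends are primitive, we can choose the null-homotopy so that $c_1$ vanishes on this sphere. In dimension four a generic homotopy of circles is an isotopy, so we can move the circles along these null-homotopies into small balls. Each surgery then adds an $S^2$-bundle over $S^2$, and $c_1$ vanishes on a section and on a fibre of this bundle. The bundle is thus $Q$. So the middle level is both $K\cs kQ$ and $K'\cs k'Q$ as a spin$^c$ manifold.
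\end{proof}

\section{The surface $W$ of a sequence of flops}\label{S5}

\subsection{Configurations}

\begin{defn}\label{Dconf}
A \emph{configuration} in a four-manifold $K$ consists of the following data.
\begin{enumerate}
\item Finitely many surfaces $E_i$, each the blow-up of $\PP^1\times\PP^1$ at a finite set of real points. We rule $E_i$ by the second projection.
\item For each $i$, a vector bundle $\cV_i$ of rank two on $E_i$, with total space $\cN_i$, and a smooth open embedding $\nu_i$ into $K$ of a neighbourhood of $E_i(\R)$ in $\cN_i(\R)$.
\item For each exceptional curve $e\subset E_i$, an irreducible real fibre of some $E_j$ with $j<i$, and an isomorphism between Zariski neighbourhoods of the two curves in $\cN_i$ and $\cN_j$. This isomorphism is modelled on \S\ref{ss2.2}, with $E_i=\tilde A$ and $E_j=E$, and it equals $\nu_j^{-1}\nu_i$ near $e(\R)$.
\end{enumerate}
The curves in (3) are the \emph{double curves}. We require that they be pairwise disjoint, and that the surfaces $\nu_i(E_i(\R))$ meet only along them. We write $W$ for the union of the $E_i$ glued along the double curves, and we regard $W(\R)$ as a subset of $K$.
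\end{defn}

Let $K_0,K_1,\dots,K_r$ be a sequence of flops. Let $\nu_j^+:\cN^+(\R)\to K_j$ be the new tube in $K_j$, and let $T_j^+$ be its core.

\begin{prop}\label{conf}
After isotopies of the $\nu_j^+$, there are configurations $W_j$ in $K_j$, with components indexed by $j<i\le r$, that have the following properties.
\begin{itemize}
\item[a)] The component of index $j$ of $W_{j-1}$ is $E$, with the tube $\cN(\R)$ along which $K_{j-1}$ is flopped.
\item[b)] The other components of $W_{j-1}$ arise from those of $W_j$ by the blow-up and the modification \eqref{modif} at each point of $W_j(\R)\cap T_j^+$.
\item[c)] The bundle $\ell$ is trivial on $W_j(\R)$.
\end{itemize}
\end{prop}

\begin{proof}
We use descending induction, starting from $W_r=\emptyset$. An isotopy of $\nu_j^+$ changes $K_{j-1}$ only by a diffeomorphism, along which we carry the earlier flops.

We may thus assume that $T_j^+$ avoids the double curves of $W_j$ and meets $W_j(\R)$ transversally, at points with distinct values of $b$. Let $p\in E_i(\R)$ be such a point. Choose coordinates on $\cN^+$ in which $p$ is $y=s=b=0$. Identify a Zariski neighbourhood of $p$ in $E_i$ with an open subset of $\mathbb A^2$, and trivialize $\cV_i$ there.

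By a further isotopy near $p$, we make $T_j^+$ coincide with the fibre of $\cV_i$ over $p$, and we make $(\nu_j^+)^{-1}\nu_i$ linear and block diagonal. After a linear change of our coordinates, $y$ is the coordinate on $E_i$ and $(s,b)$ are the coordinates in $\cV_i$. We are now in the situation of \S\ref{ss2.2}. Blow up $p$ and modify $\cV_i$ by \eqref{modif}. Define the new $\nu_i$ by the tube $\cN(\R)\subset K_{j-1}$ near the exceptional curve, and by the old $\nu_i$ elsewhere. The two definitions agree on the overlap. This gives a) and b).

For c), the bundle $\ell$ is trivialized on $W_j(\R)$ and on the tube around $T_j^+$. The sets $W_j(\R)$ and $T_j^+$ meet in finitely many points, and $\C^*$ is connected. So we can adjust the first trivialization to agree with the second near these points. The two then pass to a trivialization on $W_{j-1}(\R)$.
\end{proof}

From now on $W=W_0$. Let $\Omega\subset W(\C)$ be the union of the fibres of the $E_i$ over real values of $b$. It is compact of real dimension three, and it contains $W(\R)$ and all the double curves.

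\subsection{The thickening $W'$}

Let $I_i$ be the ideal of $E_i$ in $\cN_i$, and let $E_i'$ be the scheme defined by $I_i^2$. Along a double curve $e$ we glue $E_i'$ to $E_j'$ along the subscheme $e'$ defined by $I_i^2+I_j^2$. Call the result $W'$. In the coordinates \eqref{coords}, the ring of $e'$ is free over the ring of $e$, with basis $1,u,v,b,ub$.

The bundles $T\cN_i|_{E_i}$ glue to a bundle $\cT$ of rank four on $W$. A morphism from $W'$ to a smooth space has a differential defined on $\cT$.

\begin{lem}
The scheme $W'$ is projective.
\end{lem}

\begin{proof}
Choose ample bundles $L_i$ on the $E_i$ in increasing order of $i$. The degrees of $L_i$ on the exceptional curves of $E_i$ can be any given positive integers. So we can make the degrees agree on each double curve. Pull $L_i$ back to $E_i'$. The ideal of $e$ in $e'$ is filtered by copies of $\cO$ and $\cO(1)$, so a line bundle on $e'$ is determined by its degree. Hence the $L_i$ glue to a line bundle on $W'$, which is ample.
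\end{proof}

We fix an ample bundle $L$ on $W'$ with a section $q$ that has no real zeros.

By a \emph{smooth map on $W'$} we mean a smooth map defined near $W(\R)$ in $K_0$, taken to first order along each $E_i(\R)$. We use the $C^\infty$ topology on these first-order data. Such data can be extended continuously to a neighbourhood. Indeed, near a double curve we add the Taylor polynomials along $E_i$ and $E_j$ and subtract their common truncation to $e'$, and then we use a partition of unity.

Embed the affine scheme $\{q\ne0\}\subset W'$ in some $\mathbb A^N$. Every smooth function on $W'$ is the restriction of a smooth function on $\R^N$. By the Weierstrass theorem it is a limit of functions $\sigma/q^m$ with $\sigma\in H^0(W',L^m)$. We may also prescribe that these have the same jets as the given function at finitely many real points.

\subsection{Algebraic flops along $W$}

\begin{prop}\label{flops}
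Let $W^\circ$ be the complement in $W$ of finitely many non-real fibres, and let $X_0$ be a smooth separated algebraic space. Let $\tilde\Phi$ be a morphism to $X_0$ from the part of $W'$ over $W^\circ$. Suppose that:
\begin{itemize}
\item[a)] $\tilde\Phi$ embeds $W^\circ$ as a closed subspace, and $d\tilde\Phi$ is an isomorphism on each fibre of $\cT$;
\item[b)] there is a diffeomorphism $\phi:X_0(\R)\to K_0\cs N$, where the sum is formed away from $W(\R)$, such that $\phi\circ\tilde\Phi$ agrees with $\nu_i$ to first order along each $E_i(\R)$.
\end{itemize}
Then $X_0$ is birational to a smooth separated algebraic space with real locus $K_r\cs N$.
\end{prop}

\begin{proof}
We construct spaces $X_j$ that contain $W_j^\circ$ as a closed subspace, with the normal bundle of each $E_i$ identified with $\cV_i$. We also construct diffeomorphisms $X_j(\R)\to K_j\cs N$ that are the identity on the $E_i(\R)$ and on their normal bundles. For $j=0$ these are given. Suppose that we have $X_{j-1}$.

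\emph{The space $X_j$.} The first component of $W_{j-1}^\circ$ is $E_j=\PP^1\times B$, with $B\subset\PP^1$ open and $B(\R)=\RP^1$. Its normal bundle is $\cO(-1)^{\oplus2}$. Blow it up. The exceptional divisor is $D=\PP^1\times\PP^1\times B$, with normal bundle $\cO(-1,-1)$. By Theorem \ref{Artin} we can contract the first factor of $D$. This gives $X_j$, which contains a surface $E_j^+$.

Let $E_i$ meet $E_j$ along a double curve $e$. The strict transform of $E_i$ is isomorphic to $E_i$. It meets $D$ transversally, in the curve defined by the inclusion $N_{e/E_i}=\cO(-1)\to\cO(-1)^{\oplus2}$. This inclusion is constant, so the curve is a fibre of the contraction. The two local equations of $E_j^+$ restrict to a basis of the sections of $\cO(-e)|_e$. They are therefore local coordinates on the blow-down of $E_i$. So this blow-down embeds in $X_j$ and crosses $E_j^+$ transversally.

The pull-back of its normal bundle is the normal bundle of the strict transform. By \eqref{coords}, the latter consists of the sections of $\cV_i$ whose restriction to $e$ is tangent to $E_j$. The tangent directions of $E_j$ form a trivial subbundle of $\cV_i|_e=\cO(-1)\oplus\cO$, which must be the second summand. So we have exactly undone \eqref{modif}. The other double curves do not meet $E_j$. Thus $X_j$ contains $W_j^\circ$ with the required normal bundles.

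\emph{The real locus.} The diffeomorphism $X_{j-1}(\R)\to K_{j-1}\cs N$ lifts to the blow-ups along $E_j(\R)$. The lift is the identity on $D(\R)$ and on its normal bundle. On each side, choose a tubular neighbourhood of the flopped torus in which the crossing surfaces are fibres. These induce tubular neighbourhoods of $D(\R)$.

The rescaling isotopy from the uniqueness theorem for tubular neighbourhoods makes the lift the identity near $D(\R)$ in these coordinates. This isotopy preserves the crossing surfaces. The lift then descends to a diffeomorphism $X_j(\R)\to K_j\cs N$.

This diffeomorphism preserves each $E_i(\R)$. It is the identity on $E_i(\R)$ and on its normal bundle, except over small discs around the crossing points. We correct it there by an isotopy, using Smale's theorem on diffeomorphisms of the disc \cite{Sm} and $\pi_2(GL_2(\R))=0$. This completes the induction.
\end{proof}

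\section{Mapping $W'$ to $P$}\label{S6}

Now let $K_0=K_{n,k}$. By Proposition \ref{seed} we regard $W(\R)$ as a subset of the punctured $K_0$ in $M_0$.

After a small isotopy, the surfaces $E_i(\R)$ and the real double curves are transversal to $H$. Then $Z=W(\R)\cap H$ is a curve in the three-manifold $H$, with nodes on the double curves. By general position we may also assume the following.
\begin{itemize}
\item $Z$ contains the real locus of no component of a fibre.
\item $\pi$ immerses each branch of $Z$ in $\Sigma$, and the two branches at a node have transversal images.
\item $\pi|_Z$ is injective, apart from finitely many pairs of smooth points of $Z$ at which the images cross transversally. We call these the \emph{crossing pairs}.
\end{itemize}

The projection $\pi$ defines a smooth map $\psi$ on $W'$. On $W(\R)$ it is injective on each tangent space, including the three-dimensional ones along the double curves. It identifies only the crossing pairs. The two points of a crossing pair have different values of $\theta$, so the two sheets of $W(\R)$ there have transversal images.

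By Proposition \ref{conf} c), $\psi$ lifts to $\C^3\setminus0$. Since $M_0$ is orientable along $W(\R)$, the map $\theta$ lifts to $\R^2\setminus0$ there.

\subsection{The morphism $\Phi$}

For a morphism $\Phi:W'\to P$ we write $F=\Phi|_W$ and $J=\det d\Phi$, and we let $\Delta\subset W$ be the zero set of $J$.

\begin{prop}\label{Phi}
There are finite morphisms $\Phi:W'\to P$ that are arbitrarily close to $\psi$, that have the same $2$-jets as $\psi$ at the crossing pairs, and that have the following properties.
\begin{itemize}
\item[a)] Only finitely many non-real points $x$ have $F(x)\in P(\R)$. Such a point lies outside $\Omega\cup\Delta$, and $F(x)\notin F(W(\R))$. Moreover $dF(T_xW)$ is a plane that contains no non-zero real vector.
\item[b)] $F$ is unramified along $\Omega$. If $x\in\Omega$, $x'\ne x$ and $F(x)=F(x')$, then $\{x,x'\}$ is a crossing pair.
\item[c)] Along $\Omega$, the function $J$ has non-zero differential on each $E_i$, and $\Delta$ is transversal to the double curves. The set $\Delta\cap\Omega$ has real dimension at most one.
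\end{itemize}
\end{prop}

\begin{proof}
Approximate the lift of $\psi$ by three complex sections of $L^m$, divided by $q^m$, with the required jets. Multiplying by powers of $q$, we may take $m$ as large as we like. We then take a general nearby triple with the same jets at the crossing pairs.

The assertions that involve only real points hold because they hold for $\psi$. For the same reason $\Delta$ contains no component of a real fibre, which gives the last assertion of c).

For large $m$, the $2$-jets of the triple at any four non-real points can be varied independently, keeping its value at a given real point fixed. A common zero is a condition of real codimension six, so the triple defines a morphism. This morphism is finite because $L$ is ample. The jet of $\Phi$ at a non-real point $x$ is given by the jets of the triple at $x$ and $\bar x$, so it varies freely. The same holds jointly at two non-real points that are not conjugate.

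The condition $F(x)\in P(\R)$ has real codimension four. For general $\Phi$ it is met transversally, and so on a finite set. Transversality is the last assertion of a). The condition is not met on $\Omega$, which has dimension three. Together with $J(x)=0$ it has codimension six, so it is not met on $\Delta$. The condition $F(x)=F(x')$ with $x'$ real has codimension eight, on a set of pairs of dimension six. This proves a).

Let $x\in\Omega$ be non-real. By a), $F(x)$ is not real, so $F(x)=F(x')$ is impossible when $x'$ is real or $x'=\bar x$. For other $x'\neq x$ it is a condition of codimension eight on a set of pairs of dimension seven.

At a smooth point of $W$, ramification of $F$ has complex codimension three, and so does the vanishing of $J$ together with its differential along $E_i$. At a point of a double curve $e$, ramification has complex codimension two, and so does the vanishing of $J$ together with its differential along $e$. None of these occurs for general $\Phi$. This proves b) and c).
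\end{proof}

We call the points $F(x)$ in a) the \emph{solitary points}.

Put $C=F(\Delta)$. Its real points are $F(\Delta(\R))$. At a point of $F(\Delta\cap\Omega)$ the curve $C$ is smooth, or has a node coming from a double curve, or has a node coming from a crossing pair. At each $x\in\Delta\cap\Omega$ the image of $d\Phi$ is a hyperplane, because $dJ\neq0$.

We also approximate $\theta$ on $W(\R)$ by a rational map $\eta:W\dashrightarrow\PP^1$, given by two general real sections of a power of $L$. It is regular along $\Delta$. We think of $\eta(x)$ as a line in $\C^2$.

\subsection{The centre of the blow-up}

\begin{defn}
Let $\cG\subset\cO_P^{\oplus2}$ be the sheaf of pairs $g=(g_1,g_2)$ that vanish on $C$ and satisfy
\begin{equation}\label{tangency}
dg\bigl(d\Phi(\cT_x)\bigr)\subset\eta(x)\qquad\text{for all }x\in\Delta .
\end{equation}
We call $g$ \emph{nondegenerate} at $x\in\Delta\cap\Omega$ if $dg$ has rank two at $F(x)$ and $g\circ F$ has non-zero differential at $x$ on each $E_i$ through $x$.
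\end{defn}

Condition \eqref{tangency} is $\cO_P$-linear on pairs that vanish on $C$. Since $F$ is finite, $\cG$ is coherent. The smooth map $g^0$ satisfies the same conditions for $(\psi,\theta)$ along $Z$, and it is nondegenerate there.

\begin{lem}\label{normal}
Near each point of $F(\Delta\cap\Omega)$ there are analytic coordinates and a frame of $\cO^{\oplus2}$ in which $\cG$ is a direct sum of two monomial ideals. The stalk of $\cG$ there contains nondegenerate elements.

At real points the coordinates and the frame can be taken real. The same normal form holds for the smooth data $(\psi,\theta)$, and near a given point of $\pi(Z)$ it can be chosen to vary continuously with the data.
\end{lem}

\begin{proof}
Choose coordinates in which $C$ is the $x_3$-axis, or the union of the $x_3$-axis and the $x_4$-axis. Along each branch, $\operatorname{im}d\Phi$ is a field of hyperplanes tangent to the branch. At a node, each of the two fields contains both axes at the origin. For a node on a double curve this holds because both fields have the same value there. For a crossing pair it holds for $\psi$, and it depends only on the $2$-jets.

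We may therefore write the field along the $x_3$-axis as the kernel of $dx_1-a_2(x_3)dx_2-a_4(x_3)dx_4$, with $a_2(0)=a_4(0)=0$. Replace $x_1$ by $x_1-a_2x_2-a_4x_4$. This preserves the axes and turns the field into $\ker dx_1$.

At a crossing pair the two hyperplanes at the origin are distinct. A similar change of $x_2$ makes the field along the $x_4$-axis equal to $\ker dx_2$.

At a node on a double curve, the field along the $x_4$-axis is the kernel of $\xi=dx_1-c_2(x_4)dx_2-c_3(x_4)dx_3$, with $c_2(0)=c_3(0)=0$. Let $w_3,w_4$ be the tangent vectors of the two branches of $\Delta$ that map to $\partial_3,\partial_4$. Extend $\Phi$ locally to the ambient fourfold. Differentiating $dx_1(d\Phi(w_4))=0$ along the first branch gives $dx_1(d^2\Phi(w_3,w_4))=0$. Differentiating $\xi(d\Phi(w_3))=0$ along the second branch gives $c_3'(0)=dx_1(d^2\Phi(w_4,w_3))$. So $c_3'(0)=0$. We can therefore replace $x_1$ by $x_1-c_2x_2-c_3x_3$ without disturbing the first branch. The field is then $\ker dx_1$ along both axes.

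Now choose the frame. Except at a crossing pair, choose it so that $\eta$ is the second coordinate line along $C$. Then \eqref{tangency} says that $dg_1$ is a multiple of $dx_1$ along $C$. At a crossing pair, choose it so that $\eta$ is the second coordinate line on the $x_3$-axis and the first on the $x_4$-axis. Then \eqref{tangency} says that $dg_1$ is a multiple of $dx_1$ on the $x_3$-axis and that $dg_2$ is a multiple of $dx_2$ on the $x_4$-axis. In all cases these conditions define monomial ideals.

At a node the pair $(x_1,x_2)$ is nondegenerate, since no sheet of $F(W)$ is tangent to both axes. At a smooth point of $C$ we can take $(x_1,g_2)$, with $g_2$ a general linear form vanishing on the axis.

These constructions apply equally to smooth data, and they vary continuously with the data.
\end{proof}

Fix an ample bundle on $P$ with a section $h$ that has no real zeros. We divide sections of its powers by powers of $h$ to obtain functions on $P(\R)$.

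\begin{prop}\label{centre}
If $(\Phi,\eta)$ is close enough to $(\psi,\theta)$, then some twist of $\cG$ by a power of this bundle has a global section $g$ with the following properties.
\begin{itemize}
\item[a)] On $P(\R)$, $g$ is as close to $g^0$ as we please.
\item[b)] $g$ is nondegenerate at each point of $\Delta\cap\Omega$.
\item[c)] $g$ has no zero on $F(\Omega\setminus\Delta)$ and none at the solitary points.
\end{itemize}
\end{prop}

\begin{proof}
Near each point of $\pi(Z)$, transport $g^0$ from the normal form for $(\psi,\theta)$ to the nearby normal form for $(\Phi,\eta)$. Away from $\pi(Z)$, keep $g^0$. The conditions defining $\cG$ are linear over smooth functions. So a partition of unity gives a smooth map, close to $g^0$, that satisfies them along $C(\R)$.

By Lemma \ref{normal} and Taylor's formula, this map is a combination, with smooth coefficients, of sections of $\cG$ over $\{h\ne0\}$. Approximate the coefficients by regular functions. This gives $g$ satisfying a), and we may take the twist as large as we like.

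At real points of $W$, b) holds by closeness. Also $(g\circ F)/J$ is close to the corresponding quotient for $g^0$ and $\psi$, which has no zero. So $g$ does not vanish on $F(W(\R)\setminus\Delta)$.

Now take a general section near $g$. For a large twist, the real sections surject onto the complex fibre of $\cG$ at each non-real point. By Lemma \ref{normal}, degeneracy at a non-real point of $\Delta\cap\Omega$ has real codimension at least two. This set has dimension at most one, which gives b).

By Proposition \ref{Phi}, the non-real points of $\Omega\setminus\Delta$ map to non-real points outside $C$. Vanishing at such a point has real codimension four, and $\Omega$ has dimension three. The solitary points are finite in number and lie outside $C$. This gives c).
\end{proof}

\section{The fourfold $X$}\label{S7}

Let $P^\circ\subset P$ be the open set on which either $g\ne0$ or $dg$ has rank two. It contains $P(\R)$ and $F(\Omega)$. Let
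\[
Y=\{(x,\theta)\in P^\circ\times\PP^1:\ g(x)\in\theta\}
\]
be its blow-up along the smooth centre $g=0$. Then $Y$ is smooth and rational, and $Y(\R)$ is a small perturbation of the hypersurface $M_0$ in \eqref{M0}.

\begin{prop}\label{lift}
Near $\Omega$ the morphism $\Phi$ lifts to a morphism $\tilde\Phi$ to $Y$. The differential of $\tilde\Phi$ is an isomorphism, and $\tilde\Phi$ is injective on $\Omega$. If the approximations are close enough, there is a diffeomorphism $\phi:Y(\R)\to M_0$ such that $\phi\circ\tilde\Phi$ agrees with $\nu_i$ to first order along each $E_i(\R)$.
\end{prop}

\begin{proof}
On $\Omega\setminus\Delta$ the lift exists and has invertible differential, by Proposition \ref{centre} c).

Let $x\in\Delta\cap\Omega$. Use a frame in which $\eta$ is the second coordinate line along $\Delta$ near $x$. By nondegeneracy, $\delta=g_2\circ\Phi$ restricts on each $E_i$ through $x$ to a local coordinate that defines $\Delta$. Complete it to coordinates $(\delta,z,v_1,v_2)$ on $E_i'$, with $v_1,v_2$ in the ideal of $E_i$. Write
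\[
g_1\circ\Phi=\alpha_0+\alpha_1v_1+\alpha_2v_2,
\]
where the $\alpha_k$ are functions of $\delta$ and $z$. By \eqref{tangency}, this function vanishes along $\Delta$ together with its differential on $\cT$. So $\delta^2$ divides $\alpha_0$, and $\delta$ divides $\alpha_1$ and $\alpha_2$.

Thus $(g_1\circ\Phi)/\delta$ is regular on $E_i'$. If $x$ lies on a double curve $e$, the two quotients agree on $e'$, since $\delta$ is not a zero divisor there. Hence $\tilde\Phi=(\Phi,[g\circ\Phi])$ is regular at $x$, and its second component at $x$ is $\eta(x)$.

The Jacobian of $Y\to P$ pulls back to a unit times $\delta$, and $J$ is also a unit times $\delta$. So $d\tilde\Phi$ is invertible. The two points of a crossing pair have different values of $\eta$. Injectivity therefore follows from Proposition \ref{Phi} b).

Division by a function with simple zeros is continuous in the $C^\infty$ topology. So $\tilde\Phi$, as a smooth map on $W'$ with values in $\CP^2\times\RP^1$, is close to the inclusion of $M_0$. Identify $Y(\R)$ with $M_0$ by a diffeomorphism close to the inclusion. Then $\tilde\Phi$ extends to a map of $M_0$ that is close to the identity. This extension is a diffeomorphism, and its inverse gives $\phi$.
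\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $K_0=K_{n,k},\dots,K_r=K$ be the sequence of flops. Construct $W$, $\Phi$, $Y$ and $\tilde\Phi$ as above, and put $\tilde F=\tilde\Phi|_W$.

Call a point $x\in W(\C)$ \emph{bad} in any of the following cases:
\begin{itemize}
\item $\tilde\Phi$ is undefined at $x$, or $d\tilde\Phi$ is not invertible there;
\item $F$ is ramified at $x$;
\item $F^{-1}(F(x))$ is neither $\{x\}$ nor a crossing pair.
\end{itemize}
The bad points form a constructible set that is disjoint from $\Omega$. A curve in $E_i$ that dominates the base of the ruling meets $\Omega$ in an infinite set. So the bad points lie in finitely many non-real fibres. Let $W^\circ$ be the complement of these fibres and their conjugates, and put $R=F(W\setminus W^\circ)$.

We have $F^{-1}(R)=W\setminus W^\circ$. Hence $\tilde F$ is a finite map from $W^\circ$ to the part of $Y$ over $P\setminus R$. It is injective and unramified, so it is a closed embedding there.

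The real points of $R$ are solitary points, and $Y\to P$ is an isomorphism near them. Blow up $Y$ at all the solitary points, say $c$ in number. On the real locus this is a connected sum with $c\,\RP^4$, formed away from $W(\R)$.

Let $\partial$ be the set of points of the closure of $\tilde F(W^\circ)$ in this blow-up that do not lie in $\tilde F(W^\circ)$. It is closed and lies over $R$. Over a solitary point it is contained in the projectivized tangent planes of the branches of $F(W)$. These have no real points, by Proposition \ref{Phi} a). So $\partial$ has no real points.

Let $X_0$ be the complement of $\partial$. By Propositions \ref{seed} and \ref{lift}, it satisfies the hypotheses of Proposition \ref{flops} with $N=\Theta\cs c\,\RP^4$. We obtain a smooth separated rational algebraic space $X_r$ with
\[
X_r(\R)\cong K\cs\Theta\cs c\,\RP^4 .
\]

By Nagata compactification \cite{CLO} and resolution of singularities \cite{K3}, $X_r$ is a dense open subspace of a smooth proper algebraic space $X$. The boundary $X\setminus X_r$ has positive codimension, so $X_r(\R)$ is dense in the manifold $X(\R)$. Since $X_r(\R)$ is compact, it equals $X(\R)$.
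\end{proof}

It remains to combine the two halves of the argument.

\begin{proof}[Proof of Theorem \ref{T1}]
Orient $M$ and choose a spin$^c$ structure. Its $c_1^2$ is congruent to the signature modulo $8$. Adding $\CP^2$ or $\overline{\CP}{}^2$ with $c_1$ equal to three times a generator changes their difference by $8$ or $-8$. Adding either one with $c_1$ a generator changes the signature by one and leaves the difference unchanged.

So some connected sum $M'$ of $M$ with copies of $\CP^2$ and $\overline{\CP}{}^2$ has signature $1$ and $c_1^2=1$. We can arrange that one of the summands is $\CP^2$ with $c_1$ a generator, so that $M'$ is primitive.

Let $n=\dim H_1(M;\Z/2)$. By Theorem \ref{T2}, a sequence of flops turns some $K_{n,k}$ into some $M'\cs k'Q$. By Theorem \ref{T3}, the manifold $M'\cs k'Q\cs\Theta\cs c\,\RP^4$ is the real locus of a rational Moishezon fourfold.

Finally, $\CP^2\cs Q\cong2\,\CP^2\cs\overline{\CP}{}^2$. In a non-orientable manifold, a summand $\overline{\CP}{}^2$ becomes $\CP^2$ when it is moved around an orientation-reversing loop. The real locus therefore has the stated form.
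\end{proof}

\end{document}
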